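# Muon production without helicity suppression in colliding laser beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron-positron pairs created by the Schwinger mechanism in two colliding laser beams can recollide and annihilate into muons. In the linearly polarized wave considered previously, the pair returns with zero spin projection on the collision axis. This reduces the cross section by a factor $m^2/\varepsilon^2$, where $\varepsilon$ is the energy of each fermion. It is shown that this suppression can be removed. The beams are taken to be almost circularly polarized, with parallel electric and magnetic fields, and are given a specific small ellipticity. The ellipticity turns the spins when the fermions reverse their motion, but neither prevents their return nor changes the tunneling exponent. The cross section reaches 70% of the maximum allowed for any spin state. The muon rate is found in closed form for low laser frequencies, with the magnetic field and the inhomogeneity of the wave included. At equal peak field it exceeds the rate of the linearly polarized model by $0.18\,(M/m)^2\approx7.5\times10^3$, where $M$ is the muon mass.

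## I. Introduction

This paper considers how efficiently two colliding laser beams can convert the $e^-e^+$ pairs they create into heavier particles. We find that the main power-law suppression of this conversion is a property of one particular polarization, and that a suitable change of the beams eliminates it.

An electric field $\mathcal E$ creates pairs at the rate per unit volume [1,2]

$$W=\frac{F^2}{4\pi^3}\,w^2,\qquad w^2=\exp\Big(-\frac{\pi m^2}{F}\Big),\qquad F=e\mathcal E. \tag{1}$$

If the field oscillates with frequency $\omega$, it can accelerate the two fermions and bring them back together, as it does with an electron and its parent ion [3]. Muon production by this antenna mechanism was studied for a laser wave incident on a nucleus [4], on a gamma quantum [5], and on positronium [6]. For a recent account of the literature see [7].

Kuchiev and Ingham [8] applied the mechanism to a linearly polarized standing wave, which they modeled as a homogeneous electric field. They showed that the muon rate contains the electron exponent of Eq. (1). They also found that the returning pair is concentrated in a small transverse area, of order $\ln^2\xi/F$, where $\xi=F/(m\omega)$.

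They identified an obstacle as well. The pair has zero spin projection on the field direction, and annihilation of this state through one photon is suppressed by $m^2/\varepsilon^2$. At the muon threshold this factor is $2\times10^{-5}$. The obvious remedy, a transverse kick that turns the spins, has a cost. To return despite the kick, the pair must be born with a transverse momentum, and this is exponentially improbable.

We construct an exact solution of the vacuum Maxwell equations in which the spins are turned without this cost. The rate of muon pair production per unit volume, averaged over space and time, is

$$\bar R=\frac{\pi^3}{512\sqrt3\,(\pi^2+1)(\pi^2+2)}\,\frac{\alpha^2\,\omega}{M}\,\frac{W}{\ln^2\xi}\approx2.7\times10^{-4}\,\frac{\alpha^2\,\omega}{M}\,\frac{W}{\ln^2\xi}. \tag{2}$$

This holds in the lowest order in $\alpha$ and for $\xi\to\infty$. It counts only the first return of each pair, so it is a lower bound on the full rate. In the model of Ref. [8] the rate $\bar R_0$ falls as $M^{-3}$ rather than $M^{-1}$. Even when all returns are included in $\bar R_0$,

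$$\frac{\bar R}{\bar R_0}\approx0.176\,\Big(\frac Mm\Big)^2 . \tag{3}$$

Several ingredients are known. The standing wave with $\mathbf E\parallel\mathbf B$ [9] was proposed for recollisions in atoms by Milosevic, Corkum and Brabec [10], and used for positronium in Ref. [11]. Describing a recollision by the interband current is standard in high-harmonic generation [12]. Yang and Liu [13] studied the geometric phase that a recolliding electron-hole pair acquires in an elliptically polarized field. The new elements here are the tuning that rotates the spins at no tunneling cost, and the resulting rate.

Section II specifies the field, and Section III describes pair creation. Section IV finds the orbital and spin parts of the returning amplitude. Section V comments on radiation. Section VI gives the annihilation spectrum, and Section VII derives Eqs. (2) and (3). We use $\hbar=c=1$ and $e^2=4\pi\alpha$.

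## II. Assumptions

The beams propagate along $\pm x$. Their vector potential $\mathbf a=e\mathbf A$ has $a_x=0$ and

$$a_z+ia_y=a\sin\phi\;e^{ikx}+b\,(\cos\phi+\tau\sin\phi)\,e^{-ikx}, \tag{4}$$

where $\phi=\omega t$, $k=\omega$ and $a=F/\omega=m\xi$. Both terms satisfy the wave equation. The two free parameters will be fixed below at

$$\tau=\frac{\pi^2+2}{4\pi}\approx0.945,\qquad b=\frac{\pi m}{\sqrt{2(\pi^2+1)}}\approx0.674\,m. \tag{5}$$

Each beam is then circularly polarized, apart from an admixture of the opposite helicity with relative amplitude $b\sqrt{1+\tau^2}/a\approx0.93/\xi$. The major axes of the two polarization ellipses cross at the angle $\operatorname{arccot}\tau\approx47^\circ$.

For $b=0$ the fields are

$$e\mathbf E=-F\cos\phi\;\mathbf n,\qquad e\mathbf B=F\sin\phi\;\mathbf n,\qquad \mathbf n=(0,\sin kx,\cos kx). \tag{6}$$

A charge released from rest at any point moves along the straight line $\mathbf n(x)$ and feels no magnetic force.

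The linearly polarized wave $a_z=a\sin\phi\cos kx$ does not have this property. A fermion born at $\phi=0$, at a distance $x_0$ from the antinode, obeys $\dot p_x\approx ak^2x\sin\phi$ for small $kx$. It is pushed outward and has $|p_x|\ge2ak|x_0|$ after half a period. Typically $kx_0\sim\sqrt F/m$, so this momentum is $\xi$ times the tunneling spread $\sqrt F$. We therefore keep the spatial structure of the wave throughout.

We assume $F\lesssim m^2$, and that $w^2$ times the number of laser cycles is small, so the Dirac sea is not depleted. The calculation is asymptotic. We take $\xi\to\infty$ at fixed $F$ and fixed collision energy $\varepsilon\gg m$, and write

$$L=\ln\xi .$$

The leading relative corrections are of order $1/L$, $m^2/(FL^2)$, $m/\varepsilon$ and $w^2$.

## III. Electron-positron pair creation

The Dirac Hamiltonian is $\boldsymbol\alpha\cdot(\mathbf p+\mathbf a)+\beta m$, with $\boldsymbol\alpha=\gamma_5\boldsymbol\Sigma$. The substitution $\psi\to e^{ikx\Sigma_x/2}\psi$ turns the local $z$ axis along $\mathbf n(x)$. It gives exactly

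$$H=\alpha_xp_x+\alpha_y\Pi_y+\alpha_z\Pi_z+\beta m+\tfrac12k\gamma_5, \tag{7}$$

$$\Pi_z+i\Pi_y=(p_z+ip_y)e^{-ikx}+a\sin\phi+b(\cos\phi+\tau\sin\phi)e^{-2ikx}. \tag{8}$$

The momenta $p_y$ and $p_z$ are conserved.

We shall calculate the current on an arbitrary plane $x=X$. Put $r=x-X$ and refer $p_y,p_z$ to the local axes on that plane. The relevant orbits stay within $|r|\lesssim mL/F\ll1/k$, so Eq. (8) can be expanded:

$$\Pi_z=\Pi(t)+k(p_y+2g)\,r,\qquad \Pi_y=p_y+g, \tag{9}$$

$$\Pi(t)=p_z+a\sin\phi,\qquad g=g_0(\cos\phi+\tau\sin\phi),\qquad g_0=-b\sin2kX. \tag{10}$$

The omitted terms are estimated in Appendix A. Their effects vanish as $\xi\to\infty$.

Transitions between the lower and upper continua, or bands, take place near the zeros of $\Pi(t)$. During a passage through such a zero, the transverse momentum $\mathbf q=(p_x,\Pi_y)$ is constant and the $\gamma_5$ term is negligible. Hence

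$$H=\alpha_z\Pi(t)+\varepsilon_\perp N(\mathbf q),\qquad N(\mathbf q)=\frac{\boldsymbol\alpha\cdot\mathbf q+\beta m}{\varepsilon_\perp},\qquad\varepsilon_\perp^2=m^2+q^2. \tag{11}$$

Since $N^2=1$ and $N$ anticommutes with $\alpha_z$, these two matrices obey the Pauli algebra. Equation (11) is therefore the Landau-Zener problem with sweep rate $F$.

Let $P_\pm=(1\pm\alpha_z)/2$. For $|\Pi|\gg m$ the upper band is $P_+$ if $\Pi>0$, and $P_-$ if $\Pi<0$. The Landau-Zener solution [14] gives two rules for a passage.

1. The component that changes band keeps its spinor and is multiplied by $w(\mathbf q)=\exp(-\pi\varepsilon_\perp^2/2F)$.
2. The component that stays in its band is multiplied by $[1-w^2(\mathbf q)]^{1/2}N(\mathbf q)$.

There are also the dynamical phases, counted from the zero of $\Pi$, and Stokes phases. The latter are smooth functions of $\varepsilon_\perp^2/F$ alone.

Consider a zero at a small phase $\phi_0=\omega t_0$, so that $p_z=-a\sin\phi_0$. Before it, the filled band is $P_+$. After it, the density matrix contains the interband term

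$$w(\mathbf q_0)\,P_+N(\mathbf q_0)P_- \tag{12}$$

and its conjugate, where $\mathbf q_0$ is the transverse momentum at creation. This term is the amplitude of the pair. To first order in $w$, every zero of $\Pi$ generates such a term independently.

Integrating $2w^2(\mathbf q)$ over momenta, with $dp_z=F\,dt$, reproduces Eq. (1). For $F\ll m^2$, the Gaussian average over the phase gives the mean pair creation rate

$$\bar W=\frac{\sqrt{2F}}{\pi m}\,W. \tag{13}$$

## IV. Pair propagation amplitude

### A. Wave function of the pair

To first order in $r$, the band energies following from Eq. (9) are

$$\pm\big[(m^2+q^2+\Pi^2)^{1/2}+k(p_y+2g)\,r\,\operatorname{sgn}\Pi\big].$$

The potential is linear in $r$, so the orbital wave functions of the two bands are

$$\exp\Big[i(p_x\mp u)r\mp i\int_{t_0}^tE_\pm\,dt'\Big],\qquad u(t)=k\int_{t_0}^t(p_y+2g)\operatorname{sgn}\Pi\;dt'. \tag{14}$$

Here $E_\pm=[m^2+(\mathbf q^\pm)^2+\Pi^2]^{1/2}$ and $\mathbf q^\pm=(p_x\mp u,\;p_y+g)$. The quantity $-u$ is the momentum that the magnetic force gives to both the electron and the positron.

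We shall see that $\phi_0=O(\varepsilon/a)$, which tends to zero. The pair is thus created at $\phi\approx0$, reverses at $\phi\approx\pi$, and collides at $\phi\approx2\pi$. Equation (14) gives the transverse momenta at these three moments:

$$\begin{aligned}
\mathbf q_0&=(p_x,\;p_y+g_0),\\
\mathbf q_1^\pm&=\big(p_x\mp(\pi p_y+4\tau g_0),\;p_y-g_0\big),\\
\mathbf q_2^\pm&=(p_x\mp8\tau g_0,\;p_y+g_0).
\end{aligned} \tag{15}$$

Between the zeros of $\Pi$, only the last term of Eq. (7) acts on the spin. Over half a period it produces the matrix $e^{-i\pi\gamma_5/2}=-i\gamma_5$. This matrix commutes with $\boldsymbol\alpha$ and $P_\pm$, and anticommutes with $\beta$. At the reversal, rule 2 multiplies the amplitude by $N(\mathbf q_1^+)$ on the left and by $N(\mathbf q_1^-)$ on the right. The spin matrix in Eq. (12) becomes $P_-KP_+$, where

$$K=N(\mathbf q_1^+)\,\gamma_5N(\mathbf q_0)\gamma_5\,N(\mathbf q_1^-). \tag{16}$$

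The contribution of this pair to the mean electron current at $r=0$ is $\mathbf J+\mathbf J^*$, with

$$\mathbf J=-e\int\frac{d^3p}{(2\pi)^3}\,w(\mathbf q_0)\operatorname{tr}\big[\boldsymbol\alpha P_-KP_+\big]\,e^{-iS},\qquad S=\int_{t_0}^t(E_++E_-)\,dt'. \tag{17}$$

The Stokes phases are understood to be included in $S$. The factor $-i\gamma_5$ from the second half-period cancels inside the trace.

### B. Saddle point approximation

Write $S=S_\parallel+S_\perp$ with $S_\parallel=2\int|\Pi|\,dt'$. The reversal occurs at $\phi=\pi-\phi_0$. Between it and the next zero of $\Pi$, at $2\pi+\phi_0$,

$$\frac{\partial S_\parallel}{\partial p_z}=2\int_{t_0}^t\operatorname{sgn}\Pi\,dt'=\frac2\omega\,(2\pi-3\phi_0-\phi). \tag{18}$$

This is the longitudinal separation of the fermions. It vanishes at $\phi=2\pi-3\phi_0$, which lies in the stated interval when $\phi_0>0$. Using $d\phi_0/dp_z\approx-1/a$, we obtain

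$$\varepsilon=a(\sin\phi_0+\sin3\phi_0)\approx4a\phi_0,\qquad\frac{\partial^2S}{\partial p_z^2}=\frac6F. \tag{19}$$

The transverse action accumulates logarithmically at the three places where the fermions are slowest. With $\ell=\ln(a/\varepsilon)$, Appendix B gives

$$FS_\perp=(L+\ell)\big[p_x^2+(p_y+g_0)^2\big]+2L\big[p_x^2+(\pi p_y+4\tau g_0)^2+(p_y-g_0)^2\big]+\dots \tag{20}$$

The dots denote terms that are independent of $p_x,p_y$ or remain finite as $\xi\to\infty$. The saddle point satisfies $p_x=0$ and

$$(L+\ell)(p_y+g_0)+2L\big[(\pi^2+1)p_y+(4\pi\tau-1)g_0\big]=0. \tag{21}$$

For a general $\tau$ the solution has $\mathbf q_0\ne0$, and the probability acquires the factor $\exp(-\pi q_0^2/F)$. This is the cost mentioned in the Introduction. Choose instead

$$4\pi\tau-1=\pi^2+1,$$

which is the value of $\tau$ in Eq. (5). Then Eq. (21) is solved by $p_y=-g_0$ for every $g_0$ and every $\ell$. A single setting of the beams thus gives $\mathbf q_0=0$ on all planes $X$ and at all energies considered.

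With this choice Eq. (20) becomes

$$FS_\perp=\Lambda_xp_x^2+\Lambda_y(p_y+g_0)^2+\dots,\qquad\Lambda_x=3L+\ell,\quad\Lambda_y=(3+2\pi^2)L+\ell. \tag{22}$$

Although the pair is born with no transverse momentum, it has one at the reversal:

$$\mathbf q_1^\pm=\Big(\mp\frac{2g_0}\pi,\;-2g_0\Big). \tag{23}$$

The return is possible because two displacements cancel. The $y$ component of Eq. (23) drives the fermions apart. The $x$ component carries both into a plane where the field direction is rotated, and their subsequent motion along the rotated direction closes the gap.

The determinant of the Hessian of $S$ is $24\Lambda_x\Lambda_y/F^3$. Evaluating Eq. (17) at the saddle point and using Eq. (1), we find

$$|\mathbf J|^2=\frac{e^2FW}{12\,\Lambda_x\Lambda_y}\,h,\qquad h=\tfrac14\sum_i\big|\operatorname{tr}[\alpha_iP_-KP_+]\big|^2. \tag{24}$$

### C. Spin state at the collision

At the saddle point $N(\mathbf q_0)=\beta$, and $\mathbf q_1^\pm$ have the same length $q_1$. Equation (16) gives

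$$K=-\frac{m\,\boldsymbol\alpha\cdot(\mathbf q_1^++\mathbf q_1^-)+\beta\big[m^2-(\boldsymbol\alpha\cdot\mathbf q_1^+)(\boldsymbol\alpha\cdot\mathbf q_1^-)\big]}{m^2+q_1^2}. \tag{25}$$

The part containing $\beta$ anticommutes with $\gamma_5$ and drops out of the trace. For $i,j\in\{x,y\}$ we have $\operatorname{tr}[\alpha_iP_-\alpha_jP_+]=2\delta_{ij}$, while the trace with $\alpha_z$ vanishes. Substitution of Eq. (23) yields

$$h=\frac{16m^2g_0^2}{\big[m^2+4(1+\pi^{-2})g_0^2\big]^2}=\frac{\pi^2}{\pi^2+1}\,\frac{4\nu s^2}{(1+\nu s^2)^2}, \tag{26}$$

where $s=\sin2kX$ and $\nu=4(1+\pi^{-2})b^2/m^2$.

The average of $(1+\nu s^2)^{-1}$ over $X$ is $(1+\nu)^{-1/2}$. Differentiating this with respect to $\nu$ gives

$$\bar h=\frac{\pi^2}{\pi^2+1}\,\frac{2\nu}{(1+\nu)^{3/2}}.$$

The maximum is at $\nu=2$, which is the value of $b$ in Eq. (5). There

$$\bar h=\frac{4\pi^2}{3\sqrt3\,(\pi^2+1)}\approx0.70. \tag{27}$$

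No spin rotation can do much better. For any unitary $K$, the matrix $P_-KP_+$ has squared Hilbert-Schmidt norm at most 2. The matrices $\alpha_xP_+$ and $\alpha_yP_+$ are orthogonal and each has squared norm 2. Bessel's inequality then gives $h\le1$.

For $b=0$, and also in a homogeneous linearly polarized field, $K=\pm\beta$ and the trace in Eq. (17) vanishes. One must then keep the small rotation that takes $P_\pm$ into the exact bands of $\alpha_z\Pi+\beta m$. It adds $\pm(m/\varepsilon)\beta$ to $\alpha_z$ inside the trace. Since $\operatorname{tr}[\beta P_-\beta P_+]=2$, the result is

$$h_0=m^2/\varepsilon^2. \tag{28}$$

This is the suppression found in Ref. [8]. To summarize, the field (4) replaces $m^2/\varepsilon^2$ by the constant $0.70$ and leaves the tunneling factor unchanged.

## V. Radiation reaction

Our results are of the lowest order in $\alpha$. The following estimate indicates the size of the neglected corrections and is not used in the derivation.

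Along the orbits found above, the momentum transverse to the local field direction is of order $m$. The quantum nonlinearity parameter is therefore $\chi\sim F/m^2$, however large the energy $E$. Integrating an emission rate of order $\alpha m^2\chi/E$ gives a photon number of order $\alpha L$. For $\xi=5\times10^4$, $\alpha L\approx0.08$. By comparison, each fermion recolliding in a plane wave emits about $\pi\alpha\xi$ photons [5]. We have not calculated the coefficient of the $\alpha L$ correction.

## VI. Probability of annihilation

The amplitude of muon production through one photon is linear in the electron current operator. Summed over the final electron states, the probability is a positive quadratic form in that operator. It splits into a part due to the mean current and a nonnegative part due to its fluctuations. The latter describes annihilation of fermions from different pairs and is of order $w^4$. The recollision, of order $w^2$, is given by the mean current.

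The current (17) has local frequency $\partial S/\partial t=2\varepsilon$, and wave number $2|u|=O(m)\ll\varepsilon$. It therefore drives an effectively uniform electric field of amplitude $|\mathbf J|/\varepsilon$.

A weak uniform field $\mathcal E'\cos2\varepsilon t$ creates muon pairs at the rate per unit volume [15]

$$\frac{\alpha\,\mathcal E'^2}{6}\Big(1+\frac{M^2}{2\varepsilon^2}\Big)\Big(1-\frac{M^2}{\varepsilon^2}\Big)^{1/2}.$$

In terms of the unpolarized $e^-e^+\to\mu^-\mu^+$ cross section

$$\sigma_0(\varepsilon)=\frac{\pi\alpha^2}{3\varepsilon^2}\Big(1+\frac{M^2}{2\varepsilon^2}\Big)\Big(1-\frac{M^2}{\varepsilon^2}\Big)^{1/2}, \tag{29}$$

the instantaneous rate is thus

$$R=\frac{2\sigma_0}{e^2}\,|\mathbf J|^2=\frac{FW\sigma_0h}{6\,\Lambda_x\Lambda_y}. \tag{30}$$

Using the vacuum formula for charged muons is legitimate for the total rate. A muon with velocity $v$ is formed in a time $1/(\varepsilon-M)$, during which the laser changes its energy by at most $vF/(\varepsilon-M)$. This is small compared with $\varepsilon-M$, except within a distance $(F^2/M)^{1/3}$ of the threshold. That layer contributes a fraction of order $F/M^2$ to the integrated rate. The drift of the frequency of $\mathbf J$, which is of order $F$ per unit time, matters only for $\varepsilon-M\lesssim\sqrt F$, and is also negligible in the integrated rate. Laser effects at the threshold are studied in Ref. [7].

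Pairs created in earlier cycles contribute to the current at the same moment, but with different frequencies. A pair created $n$ periods earlier that collides at $\phi=2\pi-\delta$ has $\varepsilon=4na\delta/(4n-1)$. The interference terms therefore average to zero in time, and these returns can only add to the rate.

The process repeats every half-period. By Eqs. (18) and (19), the collision phase satisfies $|d\phi|=3\,d\phi_0=3\,d\varepsilon/(4a)$. Averaging Eq. (30) over time and over $X$, we obtain the spectrum of first returns,

$$\frac{d\bar R}{d\varepsilon}=\frac{\omega\,W\,\bar h\,\sigma_0(\varepsilon)}{8\pi\,\Lambda_x\Lambda_y}. \tag{31}$$

The normalization can be checked classically. The transverse momenta of created pairs have the distribution $F^{-1}e^{-\pi q_0^2/F}$. By Eq. (22), the impact parameter has components $2\Lambda_iq_{0i}/F$. A returning pair therefore annihilates with probability

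$$\frac{F}{4\Lambda_x\Lambda_y}\,\sigma,\qquad\sigma=2h\sigma_0. \tag{32}$$

For $h=1$ this $\sigma$ is the familiar cross section for opposite helicities. Multiplying Eq. (32) by $W\,d\phi_0/\pi$ reproduces Eq. (31).

## VII. Muon production

For $\xi\to\infty$ at fixed $\varepsilon$, we have $\Lambda_x\to4L$ and $\Lambda_y\to2(\pi^2+2)L$. The substitution $\varepsilon=M/\sin\theta$ gives

$$\int_M^\infty\sigma_0\,d\varepsilon=\frac{3\pi^2\alpha^2}{32M},\qquad\int_M^\infty\frac{m^2}{\varepsilon^2}\,\sigma_0\,d\varepsilon=\frac{5\pi^2\alpha^2m^2}{192M^3}. \tag{33}$$

Both integrals are saturated at $\varepsilon\sim M$. Energies of order $m\xi$, which our approximations do not cover, make a further positive contribution that we omit. Integration of Eq. (31) yields

$$\bar R=\frac{3\pi\,\bar h}{2048\,(\pi^2+2)}\,\frac{\alpha^2\omega W}{ML^2}. \tag{34}$$

With $\bar h$ from Eq. (27), this is Eq. (2).

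For comparison, we evaluate the homogeneous linearly polarized model of Ref. [8] by the same method. There $g=u=0$, so that $\Lambda_y=\Lambda_x$ and $h=h_0$. In the $n$th period the pair returns twice, at $\phi=2\pi n+\phi_0\mp4n\phi_0$. Both returns have $\varepsilon=4na\phi_0$ and $\Lambda_x\to4nL$. By Eq. (32), each contributes $n^{-3}$ times as much as the first return. Their sum is

$$\bar R_0=2\zeta(3)\,\frac{5\pi}{24576}\,\frac{\alpha^2m^2\omega W}{M^3L^2}. \tag{35}$$

Reference [8] also lists collisions, labeled $n=0$ there, in which the velocity has not changed sign. They do not occur in the present treatment, because a pair is born at a zero of $\Pi$ and separates monotonically until the next zero.

Dividing Eq. (34) by Eq. (35), we find

$$\frac{\bar R}{\bar R_0}=\frac{18\,\bar h}{5(\pi^2+2)\zeta(3)}\Big(\frac Mm\Big)^2\approx0.176\,\Big(\frac Mm\Big)^2, \tag{36}$$

which is Eq. (3). The ratio is $7.5\times10^3$ for muons and $2\times10^6$ for $\tau$ leptons. It already includes the stronger transverse spreading in the twisted wave, $\Lambda_y>\Lambda_x$.

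For $F\ll m^2$, Eq. (13) gives the conversion coefficient, that is, the number of muon pairs per created $e^-e^+$ pair:

$$\Upsilon=\frac{\bar R}{\bar W}\approx6.0\times10^{-4}\,\frac{\alpha^2\sqrt F}{M\,\xi\ln^2\xi}. \tag{37}$$

Take $F=0.1\,m^2$ and $\xi=5\times10^4$, which corresponds to $\omega\approx1$ eV. The leading-logarithm value is $\Upsilon\approx8\times10^{-18}$, against $1\times10^{-21}$ from Eq. (35). For orientation, Ref. [5] finds $2\times10^{-20}$ per incident gamma quantum at $\xi=200$, and Ref. [8] reports muon yields of that same magnitude.

## VIII. Discussion

The helicity suppression of the antenna mechanism in colliding beams can be removed by the polarization of the beams alone. The spin state of the pair is decided at its creation and at its reversal, where the fermions are briefly slow. A transverse momentum of order $m$ at the reversal is enough to change it. An ellipticity of order $1/\xi$ supplies this momentum, and the twist of the wave lets the pair return without needing any transverse momentum at birth.

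The resulting cross section is within a factor $1.43$ of the maximum over all spin states. The gain at a given energy is proportional to $\varepsilon^2/m^2$, so it grows with the mass of the produced particles. Equation (31) applies to any final state reached through one photon, once $\sigma_0$ is replaced by the corresponding cross section.

The result has several limitations.

- It is derived for plane waves, and the polarization must be controlled to an accuracy better than $1/\xi$. Focusing has not been analyzed.
- Equation (36) compares equal peak fields, or equivalently yields per created pair. Circularly polarized beams need twice the intensity to reach a given peak field, so at equal intensity a linearly polarized wave creates many more $e^-e^+$ pairs.
- The corrections of order $1/L$ and $\alpha L$ have not been evaluated, and may be appreciable at optical frequencies.
- The absolute yield remains small. At high pair densities, collisions between members of different pairs overtake the recollision.

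## Appendix A: Adiabatic approximation

We estimate the terms omitted in Sections III and IV. The transverse momenta are $O(m)$ and $|p_z|\approx\varepsilon/4$. Since $\int dt/E_\pm=O(L/F)$, we have $|r|\lesssim mL/F$ and $k|r|\lesssim L/\xi$.

1. The term $b(\cos\phi+\tau\sin\phi)\cos2kX$ in $\Pi_z$ changes the amplitude and phase of $a\sin\phi$ by relative amounts $O(1/\xi)$. It is absorbed into $a$ and $\phi$.

2. The $r$-dependent part of $\Pi_y$ is $O(\varepsilon kr)$. The quadratic part of $\Pi_z$ is $O(\varepsilon k^2r^2)$ and acts for a time $1/\omega$. Each contributes a phase $O[\varepsilon mL^2/(F\xi)]$.

3. The term linear in $r$ in $\Pi_z$ is $O(mL/\xi)$. Its second-order effect on the band energy gives a phase $O[m^2L^2/(F\xi^2)]$. Replacing $\Pi/E_\pm$ by $\operatorname{sgn}\Pi$ in its first-order effect matters only for a time $m/F$, and gives $O[m^2L/(F\xi)]$.

4. The commutators of $p_x$ with $\Pi_y$ and $\Pi_z$ represent residual magnetic fields $O(k\varepsilon)$. They rotate the spin through angles $O[\varepsilon L/(m\xi)]$. The main magnetic field is contained in the $\gamma_5$ term and has been kept.

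5. Choose $m\ll\Pi_*\ll a$. While $|\Pi|<\Pi_*$, the $\gamma_5$ term and the variation of $\mathbf q$ change the spin matrices by $O(\Pi_*/a)$. Outside these intervals, the spin connection within a band is $O(km^2/\Pi^2)$, and its time integral is at most $O(1/\xi)$.

6. Setting $\phi_0=0$ in Eq. (15) changes the momenta by $O(m\phi_0)$. The tunneling exponent differs from its value at constant sweep rate $F$ by $O[m^2(\phi_0^2+\xi^{-2})/F]$.

All these quantities vanish as $\xi\to\infty$ at fixed $F$ and $\varepsilon$. The largest, item 2, is a real phase smaller than $S_\perp$ by the factor $\varepsilon L/(m\xi)$. It displaces the saddle point by $O(\varepsilon L/\xi)$. At finite $\xi$ it therefore leaves $|\mathbf J|$ unaffected provided

$$\varepsilon\ll\xi\sqrt F/L .$$

The parts of the density matrix that follow the field adiabatically describe ordinary vacuum polarization. They contain no frequencies near $2\varepsilon$.

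## Appendix B: Transverse part of the action

By definition, $S_\perp=\sum_\pm\int(E_\pm-|\Pi|)\,dt$. On one side of a zero of $\Pi$, the interval $|\Pi|<\Pi_*$ contributes, for each band,

$$\frac1F\int_0^{\Pi_*}\Big(\sqrt{\varepsilon_\perp^2+p^2}-p\Big)dp\simeq\frac{\varepsilon_\perp^2}{2F}\Big(\ln\frac{2\Pi_*}{\varepsilon_\perp}+\frac12\Big).$$

Outside these intervals the integrand is $\varepsilon_\perp^2(\phi)\,d\phi/(2F|\sin\phi|)$. The function $\varepsilon_\perp^2(\phi)$ is Lipschitz continuous. Each end of a half-period therefore gives $(\varepsilon_\perp^2/2F)\ln(a/\Pi_*)$ plus a convergent remainder, with $\varepsilon_\perp$ taken at that end.

The cutoff $\Pi_*$ cancels, leaving $L\varepsilon_\perp^2/2F$ for each side of a zero. Creation supplies one side and the reversal two. The last end is cut off at $|\Pi|=\varepsilon$ and gives $\ell\varepsilon_\perp^2/2F$. Hence

$$S_\perp=\frac1{2F}\sum_\pm\Big\{L\big[m^2+q_0^2\big]+2L\big[m^2+(\mathbf q_1^\pm)^2\big]+\ell\big[m^2+(\mathbf q_2^\pm)^2\big]\Big\}+S_{\rm reg}.$$

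Inserting Eq. (15) gives Eq. (20).

The remainder $S_{\rm reg}$, together with the Stokes phases, is a smooth function of $p_x,p_y$ with a finite limit as $\xi\to\infty$. Its gradient is $O(m/F)$ and its Hessian is $O(1/F)$. The prefactor in Eq. (17) is smooth and has Gaussian decay. The method of stationary phase therefore applies, with large parameter $L$.

The remainder changes the Hessian by a relative amount $O(1/L)$. It moves the saddle point by $O(m/L)$, which changes the tunneling exponent by $O[m^2/(FL^2)]$.

Finally, $S_\perp$ depends on $p_z$ mainly through $\ell$. The resulting mixed derivatives are $O[m/(F\varepsilon)]$ and are negligible beside the diagonal ones. This justifies the determinant used in Eq. (24).
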